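\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\tQ}{\tilde{\mathbf{Q}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tP}{\tilde{\mathcal{P}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\const}{\mathrm{const}}

\begin{document}

\begin{center}
{\Large\bf Superprocesses with Dependent Spatial Motion\\[4pt]
and Arbitrary Branching Catalysts}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine all branching densities for which the martingale problem of the superprocess with dependent spatial motion can be solved. The density may be any Borel function from $\R^d$ to $[0,\infty]$, and the motion may be degenerate. If the one-particle motion is uniformly elliptic, the density may be replaced by any $s$-finite measure that charges no polar set. The problem has at most one solution, and it has one if and only if the additive functional of the catalyst does not jump to infinity. The solutions form a diffusion process. On the line the criterion is an integral test which every Radon catalyst passes. This solves a problem left open by Dawson, Li and Wang (2001). We also show that the laws obtained on the line are exactly the weak limits of those with bounded densities.
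\end{abstract}

\section{Introduction}

Fix $d\ge1$ and put $E=\R^d$. We write $B(E)$ for the bounded Borel functions on $E$, $C(E)$ for the bounded continuous ones, and $C^2(E)$ for those whose derivatives of order at most two lie in $C(E)$. A superscript $+$ selects the nonnegative functions. The space $M(E)$ of finite Borel measures carries the weak topology, $\mu(f)$ stands for $\int f\,d\mu$, and $\mu^m$ is the $m$-fold product of $\mu$.

Let $c$ be a bounded Lipschitz function on $E$ with values in the $d\times d$ matrices. Let $h:E\to\R^d$ be square-integrable, and assume that the entries of $\rho(x)=\int_E h(y-x)h(y)^*dy$ belong to $C^2(E)$. Set $a=cc^*+\rho(0)$. Given a space-time white noise $W$ and Brownian motions $B^i$, all independent, consider the particles
\begin{equation}\label{sde}
d\xi^i_t=c(\xi^i_t)\,dB^i_t+\int_E h(y-\xi^i_t)\,W(dy,dt),\qquad i=1,2,\dots.
\end{equation}
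The map $x\mapsto h(\cdot-x)$ is Lipschitz into $L^2$. Hence these equations have unique strong solutions, and the law of the first $m$ particles is the unique solution of the martingale problem for
\[
G^m=\frac12\sum_{i=1}^m\sum_{p,q=1}^d a_{pq}(x_i)\frac{\partial^2}{\partial x_{ip}\partial x_{iq}}
+\frac12\sum_{i\ne j}\sum_{p,q=1}^d\rho_{pq}(x_i-x_j)\frac{\partial^2}{\partial x_{ip}\partial x_{jq}}.
\]
Write $G=G^1$ and $\Gamma(\phi,\nu)=\iint\nabla\phi(x)^*\rho(x-y)\nabla\phi(y)\,\nu(dx)\nu(dy)$. A {\it superprocess with dependent spatial motion} (SDSM) with branching density $\sigma$ and initial state $\mu$ is a continuous $M(E)$-valued process $X$ with $X_0=\mu$ such that, for each $\phi\in C^2(E)$,
\begin{equation}\label{mp}
M_t(\phi)=X_t(\phi)-X_0(\phi)-\int_0^tX_s(G\phi)\,ds
\end{equation}
is a local martingale with quadratic variation
\begin{equation}\label{qv}
K_t(\phi^2)+\int_0^t\Gamma(\phi,X_s)\,ds .
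\end{equation}
Here $K_t(\phi)=\int_0^tX_s(\sigma\phi)ds$, and $K_t(1)$ is required to be finite. When $\sigma(x)dx$ is replaced by a measure $\eta$, called a measure-valued catalyst, $K$ is the collision local time of $X$ with $\eta$.

The model is due to H.~Wang (1997, 1998), who took $d=1$ with $c$ and $\sigma$ constant. Dawson, Li and Wang (2001, Theorem 5.2) constructed it as a diffusion in $M(\R)$ for every bounded Borel $\sigma$. They also treated catalysts with $\sup_x\eta([x,x+1])<\infty$, assuming $\inf|c|>0$. For these they obtained a transition semigroup, and asked whether it has a diffusion realization. The later constructions known to us keep the density bounded. He (2009) allows jumps in the branching mechanism, and Dawson, Vaillancourt and Wang (2019) treat $\R^d$ with a constant rate and uniformly elliptic $G^m$.

More is known when $h=0$, because the branching property is then available. Singular catalysts and branching functionals go back to Dawson and Fleischmann (1991) and Dynkin (1991). Dawson, Fleischmann and Leduc (1998) proved continuous dependence on functionals of bounded characteristic. Engl\"ander and Pinsky (1999) treated unbounded, locally H\"older densities, and Klenke (2003) gave a snake construction for general additive functionals. Fleischmann and Mueller (1997) constructed a super-Brownian motion with the locally infinite density $x^{-2}$. In their work and that of Y.~Wang (2002), the exponent $2$ is the threshold for the mass to die before reaching the singularity. Even for $h=0$, we know of no earlier necessary and sufficient condition for solvability of the martingale problem.

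Our main result, Theorem \ref{main}, gives such a condition. Let $\xi$ be a single particle with initial measure $\mu$. Let $A_t=\int_0^t\sigma(\xi_s)ds$, where $\sigma:E\to[0,\infty]$ is any Borel function, or let $A$ be the additive functional of $\eta$. Then the martingale problem has at most one solution, and it has one if and only if
\begin{equation}\label{crit}
t\mapsto A_t\ \text{ is almost surely continuous as a map into }[0,\infty].
\end{equation}
Thus $A$ may explode, but it may not jump to infinity. The solutions form a diffusion process. On the line, \eqref{crit} is an integral test (Theorem \ref{test}). Every Radon measure passes it, whatever its growth, and $c$ may vanish as soon as $h\ne0$. This answers the question of Dawson, Li and Wang. For $\sigma(x)=|x|^{-p}$, $p>0$, and $\mu=\delta_1$, the test shows that a solution exists exactly when $p<1$ or $p\ge2$.

The main difficulty is that $X$ need not have second moments, and its total mass can be a strict local martingale. In section 2 we make an equivalent change of measure after which all moments are bounded independently of the catalyst. In section 3 we compute these moments, which gives uniqueness and the necessity of \eqref{crit}. Section 4 constructs the process for bounded continuous densities. Section 5 contains a limit theorem and the main result. In section 6 we turn to measure-valued catalysts. There we prove the integral test and show that no other process arises as a limit of SDSMs in path space. These last two results are proved only for $d=1$.

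Notation: The semigroup and resolvent of $G^m$ are $P^m_t$ and $U^m_\lambda$, and $U=U^1_1$. For $\alpha\in M(E^m)$, let $\bP_\alpha=\int\alpha(dx)\bP_x$, where $\bP_x$ is the law of $\xi=(\xi^1,\dots,\xi^m)$ started at $x$. A measure and its integral are denoted by the same letter. The supremum norm is $\|\cdot\|$. For $r\ge1$ we fix a smooth $\phi_r:E\to[0,1]$ with $\phi_r=0$ on $\{|x|\le r\}$, $\phi_r=1$ on $\{|x|\ge2r\}$ and $\|G\phi_r\|\le\const\cdot r^{-2}$.

\section{A change of measure and collision local times}

In this section we study \eqref{mp}--\eqref{qv} without assuming any relation between $K$ and $X$. The estimates obtained will then allow us to formulate that relation for general catalysts.

Let $\Omega$ be the Polish space of continuous paths $t\mapsto(X_t,K_t)$ in $M(E)^2$ for which $K_0=0$ and $K_t$ is nondecreasing. Let $(\F_t)$ be its right-continuous canonical filtration. We identify $K$ with a measure $K(dt,dx)$ on $[0,\infty)\times E$. Let $\cP(\mu)$ be the set of laws on $\Omega$ under which $X_0=\mu$ and each $M(\phi)$, $\phi\in C^2(E)$, is a local martingale with quadratic variation \eqref{qv}. Define $\tP(\mu)$ in the same way, with $M(\phi)$ replaced by
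\[
N_t(\phi)=M_t(\phi)+K_t(\phi).
\]
Under a member of $\cP(\mu)$, and for a finite stopping time $\tau$, the conditional law of $(X_{\tau+t},K_{\tau+t}-K_\tau)_{t\ge0}$ given $\F_\tau$ belongs a.s.\ to $\cP(X_\tau)$. The same is true of $\tP$. This is the usual conditioning property; see Stroock and Varadhan (1979, Chapter 6). It applies because countably many test functions suffice, and the hitting times of $X_t(1)+K_t(1)$ reduce all the local martingales.

The first lemma is an instance of the Girsanov transformation of Dawson (1978). What matters here is that the density is bounded and does not involve the catalyst. Put
\[
R_t=\exp\{X_0(1)-X_t(1)-\tfrac12K_t(1)\},\qquad Z=\sup_{t\ge0}\,[X_t(1)+\tfrac12K_t(1)].
\]

\begin{lemma}\label{tilt}
The formula $\tQ=R_\infty\Q$ defines a bijection from $\cP(\mu)$ onto $\tP(\mu)$. The two laws are equivalent, the density on $\F_t$ is $R_t\le e^{\mu(1)}$, and
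\begin{equation}\label{tail}
\tQ\{Z>r\}\le e^{\mu(1)-r},\qquad r>0 .
\end{equation}
If $\tQ_k\in\tP(\mu_k)$ converges weakly to $\tQ\in\tP(\mu)$, then $\Q_k\to\Q$ weakly.
\end{lemma}

\begin{proof}
Under $\Q\in\cP(\mu)$ the nonnegative local martingale $X(1)$ converges, so $K_\infty(1)<\infty$ and $R_\infty>0$. The process $R$ is the stochastic exponential of $-M(1)$ and is bounded by $e^{\mu(1)}$. Since $\langle M(\phi),M(1)\rangle=K(\phi)$, Girsanov's theorem gives $R_\infty\Q\in\tP(\mu)$.

Conversely, under $\tQ\in\tP(\mu)$ the process $1/R$ is the stochastic exponential of $N(1)$. The maximal inequality for positive supermartingales gives \eqref{tail}. Write $N_t(1)=B(K_t(1))$ for a Brownian motion $B$ on an extension of the space. Since $X_t(1)\ge0$, we have
\[
K_\infty(1)\le T:=\inf\{u:\mu(1)+B(u)-u<0\}.
\]
As in the proof of Novikov's criterion, the identity $\bE e^{T/2}=e^{\mu(1)}$ shows that $e^{B(u)-u/2}$, stopped at $T$, is uniformly integrable. Optional stopping gives $\tQ[1/R_\infty]=1$. By Girsanov's theorem, $R_\infty^{-1}\tQ\in\cP(\mu)$.

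Finally, $1/R_t$ is positive and continuous on $\Omega$, with mean one under $\tQ$ and under every $\tQ_k$. It is therefore uniformly integrable along the sequence, and the last assertion follows.
\end{proof}

By \eqref{tail}, each $N(\phi)$ is a $\tQ$-martingale with moments of all orders. In particular,
\begin{equation}\label{mass}
\tQ[X_t(1)+K_t(1)]=\mu(1).
\end{equation}

The semigroup $P^m_t$ need not preserve smoothness. We use instead the superposition principle of Figalli (2008), in the form given by Trevisan (2016, Theorem 2.5). Consider a possibly degenerate diffusion operator on a Euclidean space with bounded Borel coefficients. Every weakly continuous probability solution of its forward equation on $[0,T]$ is the family of marginals of a continuous solution of its martingale problem.

\begin{lemma}\label{forward}
Let $\nu_t,\chi^+_t,\chi^-_t$ be continuous paths in $M(E^m)$, where $\chi^\pm$ are nondecreasing and start at $0$. Suppose that
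\[
\nu_t(f)=\nu_0(f)+\int_0^t\nu_s(G^mf)\,ds+\chi^+_t(f)-\chi^-_t(f)
\]
for all smooth $f$ with compact support. Then, for all $f\in B(E^m)$,
\[
\nu_t(f)=\nu_0(P^m_tf)+\int_0^t\!\int_{E^m}P^m_{t-s}f(x)\,(\chi^+-\chi^-)(ds,dx).
\]
\end{lemma}

\begin{proof}
By approximation, the hypothesis holds for all $f\in C^2(E^m)$. Adding the measure $\int_0^t\int P^m_{t-s}(x,\cdot)\chi^-(ds,dx)$ to $\nu_t$, we may assume $\chi^-=0$. For $t\le T$ define measures on $\R\times E^m$ by
\[
\hat\nu_t=\delta_0\otimes\nu_t+\int_t^T\!\int_{E^m}\delta_{(s-t,x)}\,\chi^+(ds,dx).
\]
They have constant mass, are continuous in $t$, and solve the forward equation for $1_{\{r\le0\}}G^m-1_{\{r>0\}}\partial_r$. Normalize them, the case of zero mass being trivial, and let $(r_t,\xi_t)$ be given by the superposition principle. Then $r_t=(r_0-t)^+$. The process $\xi$ is constant until time $r_0$ and afterwards solves the well-posed martingale problem for $G^m$. Hence
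\[
\nu_T(f)=\hat\nu_T(1\otimes f)=\int P^m_{T-r}f(x)\,\hat\nu_0(dr,dx),
\]
which is the assertion at time $T$.
\end{proof}

For $\tQ\in\tP(\mu)$ and $\lambda\ge1$, define finite measures on $E^m$ by
\begin{align}
\gamma^m(f)&=\tQ\int_0^\infty e^{-\lambda t}X^m_t(f)\,dt,\nonumber\\
\beta^m_i(f)&=\tQ\int e^{-\lambda t}f(x)\,K(dt,dx_i)\prod_{j\ne i}X_t(dx_j),\qquad 1\le i\le m,\nonumber\\
\alpha^m(f)&=\mu^m(f)+\sum_{1\le i<j\le m}\beta_i^{m-1}(\Phi_{ij}f),\label{alpha}
\end{align}
where $\Phi_{ij}f(x_1,\dots,x_{m-1})=f(x_1,\dots,x_{j-1},x_i,x_j,\dots,x_{m-1})$. Put $\beta^m=\sum_i\beta^m_i$. The dependence on $\lambda$ is suppressed.

\begin{lemma}\label{resolvent}
For every $m\ge1$ we have $\gamma^m=(\alpha^m-\beta^m)U^m_\lambda$.
\end{lemma}

\begin{proof}
Let $f=f_1\otimes\cdots\otimes f_m$ have smooth factors with compact support. By It\^o's formula and \eqref{tail}, $X^m_t(f)$ is a martingale plus a process with differential
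\[
X_t^m(G^mf)\,dt+\sum_{i<j}\prod_{l\ne i,j}X_t(f_l)\,dK_t(f_if_j)-\sum_i\prod_{l\ne i}X_t(f_l)\,dK_t(f_i).
\]
Such products span a dense subspace of the test functions on $E^m$. So Lemma \ref{forward} applies to $\nu_t=\tQ[X_t^m]$, with $\chi^\pm$ given by the expectations of the two sums. Now take Laplace transforms.
\end{proof}

In the next two lemmas, $X$ is either the coordinate process under some $\tQ\in\tP(\mu)$, or $X_t=\delta_{\xi_t}$ under $\bP_x$. In the second case we put $Z=1$, and the constants do not depend on $x$. We write $\bE$ for the expectation in both cases. The argument adapts the energy estimate for $W$-functionals in Dynkin (1965).

\begin{lemma}\label{energy}
Let $g,g'\in B(E)^+$ satisfy $\|Ug\|,\|Ug'\|\le b$ and $\|U(g-g')\|\le\varepsilon$, where $0<\varepsilon\le1$. Put $V_t(f)=\int_0^te^{-s}X_s(f)ds$. Then, for $\phi\in C^2(E)^+$,
\[
\bE V_\infty(g)^2\le\const,\qquad \bE\sup_{t\ge0}V_t(\phi g-\phi g')^2\le\const\cdot\varepsilon^{1/4},
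\]
with constants depending only on $b$, $\phi$, $G$ and $\bE Z^2$.
\end{lemma}

\begin{proof}
For $f\in B(E)$ we have
\begin{equation}\label{cond}
\big|\bE[V_\infty(f)-V_s(f)\mid\F_s]\big|\le2X_s(1)\|Uf\|\le 2Z\|Uf\|.
\end{equation}
For one particle this follows from the Markov property. Under $\tQ$ it follows from Lemma \ref{resolvent} with $m=\lambda=1$ and \eqref{mass}, both applied to the conditional law. Therefore
\[
\bE V_\infty(f)^2=2\,\bE\int_0^\infty[V_\infty(f)-V_s(f)]\,dV_s(f)\le4\|Uf\|\,\bE[ZV_\infty(|f|)].
\]
Taking $f=g$ gives $\bE V_\infty(g)^2\le16b^2\bE Z^2$. Taking $f=g-g'$, and then using \eqref{cond} and Doob's inequality, gives
\begin{equation}\label{sup}
\bE\sup_{t\ge0}V_t(g-g')^2\le\const\cdot\|U(g-g')\|.
\end{equation}
Now consider one particle and $V=V(g-g')$. Integration by parts gives
\[
\bP_x\int_0^T\phi(\xi_t)\,dV_t=\bP_x[\phi(\xi_T)V_T]-\bP_x\int_0^TV_t\,G\phi(\xi_t)\,dt .
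\]
With \eqref{sup}, this yields $\|U(\phi g-\phi g')\|\le\const\cdot[(1+T)\varepsilon^{1/2}+e^{-T}]$. Choose $T=\varepsilon^{-1/4}$ and apply \eqref{sup} to $\phi g$ and $\phi g'$.
\end{proof}

By a {\it catalyst} we mean an array $\{g_{n,k}:n,k\ge1\}\subset B(E)^+$ such that
\begin{equation}\label{array}
\|U(g_{n,k+1}-g_{n,k})\|\le2^{-k},\qquad n,k\ge1 .
\end{equation}
The index $n$ cuts the catalyst into pieces, and the index $k$ approximates each piece. No condition is imposed on the sum over $n$.

\begin{lemma}\label{collision}
For each $n$, the measures $e^{-t}g_{n,k}(x)X_t(dx)dt$ a.s.\ converge weakly on $[0,\infty)\times E$, as $k\to\infty$, to a measure $e^{-t}L^n(dt,dx)$ with no atoms in time. The supremum over $k$ of their total masses has a finite second moment, which is bounded in $x$ in the one-particle case.
\end{lemma}

\begin{proof}
By Lemma \ref{energy}, the $L^2$ norms of $\sup_t|V_t(\phi g_{n,k+1}-\phi g_{n,k})|$ are summable in $k$ for each $\phi\in C^2(E)^+$. Use $\phi=1$ and a countable dense family of functions with compact support. This proves the lemma with $E$ replaced by its one-point compactification.

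For one particle the point at infinity receives no mass, because the path is locally bounded. In that case $L^n(dt,dx)=\delta_{\xi_t}(dx)dA^n_t$, where
\[
A^n_t=\lim_{k\to\infty}\int_0^tg_{n,k}(\xi_s)\,ds .
\]
Under $\tQ$, Lemma \ref{resolvent} with $\lambda=1$ gives $\gamma^1\le\mu U$. So the expected mass at infinity is at most
\[
\lim_{k\to\infty}\mu(U(\phi_rg_{n,k}))=\bP_\mu\int_0^\infty e^{-t}\phi_r(\xi_t)\,dA^n_t,
\]
which tends to zero as $r\to\infty$.
\end{proof}

Each $A^n$ is a continuous additive functional whose potential $\bP_x\int_0^\infty e^{-t}dA^n_t$ is bounded. We put
\[
A_t=\sum_nA^n_t,\qquad dA_t=\sum_ndA^n_t,\qquad F_t=1-e^{-A_t},\qquad\zeta=\inf\{t:A_t=\infty\},
\]
and we denote the catalyst by $A$. The function $A$ is left-continuous, continuous on $[0,\zeta)$, and infinite on $(\zeta,\infty)$. Thus \eqref{crit} says that $A_\zeta=\infty$ holds $\bP_\mu$-a.s.\ on $\{\zeta<\infty\}$. We always have $\int_0^\infty e^{-A_t}dA_t\le1$, and $dF_t=e^{-A_t}dA_t$ when $A$ is continuous.

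A {\it solution of the $(A,\mu)$-martingale problem} is a law $\Q\in\cP(\mu)$ under which
\begin{equation}\label{link}
K=\sum_nL^n\qquad\text{a.s.}
\end{equation}
This makes sense because $\Q$ and $\tQ$ are equivalent. Property \eqref{link} is pathwise and is preserved by time shifts. So conditioning a solution at a finite stopping time $\tau$ gives a.s.\ a solution of the $(A,X_\tau)$-martingale problem.

For a Borel function $\sigma:E\to[0,\infty]$, take $g_{n,k}=\sigma\wedge n-\sigma\wedge(n-1)$. Then $A_t=\int_0^t\sigma(\xi_s)ds$, and \eqref{link} reads $K(dt,dx)=\sigma(x)X_t(dx)dt$. This is the problem stated in section 1.

\section{Moment duality and uniqueness}

In this section we solve the moment equations of Lemma \ref{resolvent}. The result is a resolvent form of the function-valued duality of Dawson, Li and Wang (2001), with an extra killing term produced by the change of measure. We write $A_t(\xi^i)$ for $A_t$ evaluated along the $i$th particle, and $\bar A_t=\sum_{i=1}^mA_t(\xi^i)$.

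\begin{lemma}\label{fk}
If $\Q$ solves the $(A,\mu)$-martingale problem, then for $f\in B(E^m)$,
\[
\gamma^m(f)=\bP_{\alpha^m}\int_0^\infty e^{-\lambda t-\bar A_t}f(\xi_t)\,dt,\qquad
\beta^m_i(f)=\bP_{\alpha^m}\int_0^\infty e^{-\lambda t-\bar A_t}f(\xi_t)\,dA_t(\xi^i).
\]
\end{lemma}

\begin{proof}
We drop the superscript $m$. Let $\bar A^l=\sum_i\sum_{n\le l}A^n(\xi^i)$. If $C_t$ is one of $t$, $A^n_t(\xi^i)$ or $\bar A^l_t$, define bounded kernels by
\[
U_Cf(x)=\bP_x\int_0^\infty e^{-\lambda t}f(\xi_t)\,dC_t,\qquad
V^l_Cf(x)=\bP_x\int_0^\infty e^{-\lambda t-\bar A^l_t}f(\xi_t)\,dC_t .
\]
The strong Markov property and the identity $\int_0^te^{-(\bar A^l_t-\bar A^l_s)}d\bar A^l_s=1-e^{-\bar A^l_t}$ give
\begin{equation}\label{resid}
U_C=V_C^l+U_{\bar A^l}V^l_C .
\end{equation}
Define $\beta_{i,n}$ like $\beta_i$, with $L^n$ in place of $K$. Apply Lemma \ref{resolvent} to $g_{n,k}(x_i)f(x)$ with $f\in C(E^m)$, and let $k\to\infty$. Lemma \ref{collision} and \eqref{tail} justify the passage to the limit on both sides, and we obtain
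\begin{equation}\label{piece}
\beta_{i,n}=(\alpha-\beta)U_{A^n(\xi^i)} .
\end{equation}
Hence $\beta_{(l)}:=\sum_i\sum_{n\le l}\beta_{i,n}$ equals $(\alpha-\beta)U_{\bar A^l}$. By \eqref{resid},
\[
(\alpha-\beta)U_C=(\alpha-\beta+\beta_{(l)})V_C^l .
\]
By \eqref{link}, $\beta_{(l)}$ increases to the finite measure $\beta$, so it converges in total variation. Fix $C_t=t$ or $C_t=A^n_t(\xi^i)$. Then $V^l_Cf$ is bounded uniformly in $l$, and letting $l\to\infty$ gives
\[
(\alpha-\beta)(U_Cf)=\bP_\alpha\int_0^\infty e^{-\lambda t-\bar A_t}f(\xi_t)\,dC_t .
\]
For $C_t=t$ this is the first formula. For $C_t=A^n_t(\xi^i)$, use \eqref{piece} and sum over $n$.
\end{proof}

\begin{theorem}\label{unique}
The $(A,\mu)$-martingale problem has at most one solution $\Q$, and $\Q$ depends on the array $\{g_{n,k}\}$ only through $A$. If a solution exists, then \eqref{crit} holds and
\begin{equation}\label{mean}
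\Q[X_t(f)]=\bP_\mu[f(\xi_t);\,A_t<\infty],\qquad t\ge0,\ f\in B(E).
\end{equation}
\end{theorem}

\begin{proof}
We have $\alpha^1=\mu$. By induction, Lemma \ref{fk} and \eqref{alpha} determine all $\beta^m_i$ and $\gamma^m$ in terms of $A$, for every $\lambda\ge1$, as Borel functions of $\mu$. For $\phi\in C(E)^+$, Laplace inversion then determines the continuous functions $t\mapsto\tQ[X_t(\phi)^m]$. By \eqref{tail} these moments determine the law of $X_t(\phi)$. So the $\tQ$-law of $X_t$ is determined, and is a Borel function of $\mu$. Successive conditioning determines the finite-dimensional distributions of $X$. Since $K$ is recovered from the quadratic variations, $\tQ$ is determined, and so is $\Q$ by Lemma \ref{tilt}.

With $m=\lambda=1$, Lemma \ref{resolvent} gives $\mu(1)=\gamma^1(1)+\beta^1(1)$. By Lemma \ref{fk},
\[
\mu(1)=\bP_\mu\int_0^\zeta e^{-t-A_t}(dt+dA_t)=\mu(1)-\bP_\mu[e^{-\zeta-A_\zeta};\,\zeta<\infty].
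\]
This proves \eqref{crit}.

For $0<b\le1$, the law of $(bX,b^2K)$ solves the $(bA,b\mu)$-martingale problem. Apply Lemma \ref{fk} to it with $m=1$ and $f\in C(E)^+$, and invert the Laplace transform. Both sides being continuous in $t$, we get
\[
\Q\big[e^{b\mu(1)-bX_t(1)-b^2K_t(1)/2}X_t(f)\big]=\bP_\mu[e^{-bA_t}f(\xi_t)].
\]
Monotone convergence as $b\downarrow0$ gives \eqref{mean}.
\end{proof}

We shall also need second moments of $K$. When \eqref{crit} holds, put
\[
\kappa_\lambda(f)=\bP_\mu\int_0^\infty e^{-\lambda r}f(\xi_r)\,dF_r .
\]
Let $\vartheta_r$ be the time shift. For a bounded path functional $Y$, the strong Markov property gives
\begin{equation}\label{shift}
\bP_{\kappa_\lambda}[Y]=\bP_\mu\int_0^\infty e^{-\lambda r}\,Y\circ\vartheta_r\,dF_r .
\end{equation}
The measure $dF_r$ is carried by $\{r:F_r<1\}$, and there $F_t\circ\vartheta_r=(F_{r+t}-F_r)/(1-F_r)$. In particular, $F$ is continuous $\bP_{\kappa_\lambda}$-a.s. For a solution we have $\beta^1=\kappa_\lambda$, so that
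\begin{equation}\label{alpha2}
\alpha^2=\mu\otimes\mu+\int_E\delta_{(x,x)}\,\kappa_\lambda(dx).
\end{equation}
For $\phi,\psi\in B(E)$ set
\begin{equation}\label{HI}
dH_t=dK_t(\phi)-X_t(\psi)\,dt,\qquad dI_t=e^{-A_t}[\phi(\xi_t)\,dA_t-\psi(\xi_t)\,dt].
\end{equation}

\begin{lemma}\label{second}
If $\Q$ solves the $(A,\mu)$-martingale problem and $\lambda,\theta\ge1$, then
\[
\tQ\iint_{s<t}e^{-\lambda s-\theta(t-s)}dH_s\,dH_t
=\bP_{\alpha^2}\iint_{s<t}e^{-\lambda s-\theta(t-s)}dI_s(\xi^1)\,dI_t(\xi^2).
\]
\end{lemma}

\begin{proof}
The function $v(x)=\bP_x\int_0^\infty e^{-\theta t}dI_t$ is bounded. Apply Lemma \ref{fk} with $m=1$ to the conditional laws at stopping times. It shows that $\int_s^\infty e^{-\theta(t-s)}dH_t$ has optional projection $X_s(v)$ under $\tQ$. The left side therefore equals $\beta^2_1(\phi\otimes v)-\gamma^2(\psi\otimes v)$. By Lemma \ref{fk} with $m=2$, this is
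\[
\bP_{\alpha^2}\int_0^\infty e^{-\lambda s}e^{-A_s(\xi^2)}v(\xi^2_s)\,dI_s(\xi^1).
\]
By the strong Markov property of $(\xi^1,\xi^2)$, the right side has the same value.
\end{proof}

\section{Particle systems and continuous densities}

In this section we solve the problem for $\sigma\in C(E)^+$. For $d=1$ this is contained in Dawson, Li and Wang (2001). We give a short construction for all $d$, based on a tightness lemma that is used again in section 5. Recall from Rebolledo (1979) that a sequence of continuous local martingales started at zero is tight in $C([0,\infty),\R)$ if and only if their quadratic variations are.

\begin{lemma}\label{compact}
Let $(X^{(k)},K^{(k)})$ be $\Omega$-valued processes with $X_0^{(k)}=\mu_k\to\mu$. Suppose that each $N^{(k)}(\phi)$ is a local martingale whose quadratic variation exceeds \eqref{qv} by $\int_0^te^{(k)}_s(\phi)ds$, where
\[
0\le e^{(k)}_s(\phi)\le\const\cdot\|\nabla\phi\|^2X^{(k)}_s(1)^2,\qquad\lim_{k\to\infty}\bE\int_0^te^{(k)}_s(\phi)\,ds=0 .
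\]
If the processes $K^{(k)}(1)$ are tight in $C([0,\infty),\R)$, then the laws of $(X^{(k)},K^{(k)})$ are tight on $\Omega$, and every limit point lies in $\tP(\mu)$.
\end{lemma}

\begin{proof}
The proofs of \eqref{tail} and \eqref{mass} use only $\phi=1$, so both hold here. For $\phi\in C^2(E)$, the increments of $K^{(k)}(\phi)$ and $\langle N^{(k)}(\phi)\rangle$ are bounded by constant multiples of those of $K^{(k)}_t(1)+t(Z^{(k)})^2$. Hence $K^{(k)}(\phi)$, $N^{(k)}(\phi)$ and $X^{(k)}(\phi)$ are tight. Moreover,
\[
X_t^{(k)}(\phi_r)+K_t^{(k)}(\phi_r)\le\mu_k(\phi_r)+N_t^{(k)}(\phi_r)+\|G\phi_r\|\int_0^tX_s^{(k)}(1)\,ds .
\]
The right side is a nonnegative submartingale. Its mean is at most $\mu_k(\phi_r)+t\|G\phi_r\|\mu_k(1)$, which tends to zero as $r\to\infty$, uniformly in $k$. Doob's inequality and \eqref{tail} give compact containment in $M(E)^2$. Tightness follows from the criterion of Jakubowski (1986).

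Both $N_t(\phi)$ and \eqref{qv} are continuous functions on $\Omega$, and all their moments are bounded in $k$. So the martingale properties that define $\tP(\mu)$ pass to the limit.
\end{proof}

\begin{theorem}\label{bounded}
For $\sigma\in C(E)^+$ and $\mu\in M(E)$, the martingale problem has a solution.
\end{theorem}

\begin{proof}
Choose $\mu_k\to\mu$, each a finite sum of atoms. We define $X^{(k)}_t=\sum_iy^i_t\delta_{\xi^i_t}$, starting from $\mu_k$. At each of the times $0,1/k,2/k,\dots$, divide every particle of mass $y$ into $\lceil ky\rceil$ particles of equal mass at the same site. This does not change the measure. Between these times the positions follow \eqref{sde}, and the masses follow
\[
dy^i_t=-\sigma(\xi^i_t)y^i_t\,dt+\sqrt{\sigma(\xi^i_t)y^i_t}\;db^i_t,
\]
where the $b^i$ are further independent Brownian motions. Put $K^{(k)}(dt,dx)=\sigma(x)X^{(k)}_t(dx)dt$. By It\^o's formula, $N^{(k)}(\phi)$ is a local martingale as in Lemma \ref{compact}, with
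\[
e^{(k)}_t(\phi)=\sum_i(y^i_t)^2\,|c(\xi^i_t)^*\nabla\phi(\xi^i_t)|^2 .
\]
A mass started at $y\le1/k$ has second moment at most $y^2+\|\sigma\|y/k$ during the next time $1/k$. Hence $\bE\sum_i(y_t^i)^2\le(1+\|\sigma\|)\mu_k(1)/k$. Also, $K^{(k)}(1)$ is Lipschitz with constant $\|\sigma\|Z^{(k)}$, so these processes are tight by \eqref{tail}.

Lemma \ref{compact} gives a limit point $\tQ\in\tP(\mu)$. The relation $K(dt,dx)=\sigma(x)X_t(dx)dt$ defines a closed subset of $\Omega$, so it holds $\tQ$-a.s. The law $\Q$ given by Lemma \ref{tilt} is a solution.
\end{proof}

\section{Arbitrary catalysts}

In this section we show that tightness and convergence of SDSMs can be read off from a single particle. We then deduce that \eqref{crit} is sufficient. Let $\Q_k$ solve the $(A^{(k)},\mu_k)$-martingale problem, where $\mu_k\to\mu$, and put $F^{(k)}=1-\exp(-A^{(k)})$.

\begin{lemma}\label{tight}
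The following are equivalent:
\begin{enumerate}
\item[(a)] the laws of $F^{(k)}$ under $\bP_{\mu_k}$ are tight on $C([0,\infty),\R)$;
\item[(b)] the laws of $K(1)$ under $\tQ_k$ are tight on $C([0,\infty),\R)$.
\end{enumerate}
Both hold if the laws of $X(1)$ under $\Q_k$ are tight on $C([0,\infty),\R)$.
\end{lemma}

\begin{proof}
Let $\theta\ge1$ and $\delta=1/\theta$. For a bounded, continuous, nondecreasing function $f$, put
\[
\omega_\theta(f)=\sup_{s\ge0}e^{-s}\int_s^\infty e^{-\theta(t-s)}df_t .
\]
As $\theta\to\infty$, this tends to zero uniformly on every compact, uniformly bounded set of such functions. Let $\Theta_\theta=\iint_{s<t}e^{-s-\theta(t-s)}dK_s(1)dK_t(1)$. For every $T$,
\[
\tfrac12e^{-T-2}\sup_{r\le T}[K_{r+\delta}(1)-K_r(1)]^2\le\Theta_\theta\le2Z\,\omega_\theta(K(1))\le4Z^2 .
\]
In view of \eqref{tail}, condition (b) is therefore equivalent to
\begin{equation}\label{Theta}
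\lim_{\theta\to\infty}\sup_k\tQ_k[\Theta_\theta]=0 .
\end{equation}
We now omit the index $k$. Lemma \ref{second} with $\lambda=1$, $\phi=1$ and $\psi=0$ gives
\begin{equation}\label{Theta2}
\tQ[\Theta_\theta]=\bP_{\alpha^2}\iint_{s<t}e^{-s-\theta(t-s)}dF_s(\xi^1)\,dF_t(\xi^2).
\end{equation}

Write $\omega=\omega_\theta(F)\le1$. For $F_r<1$ we have $\omega\circ\vartheta_r\le1\wedge[e^r\omega/(1-F_r)]$. By \eqref{Theta2}, \eqref{alpha2} and \eqref{shift},
\[
\tQ[\Theta_\theta]\le\mu(1)\bP_\mu[\omega]+\bP_\mu\int_0^1\Big(1\wedge\frac{\omega}{1-u}\Big)du
\le(\mu(1)+2)\,\bP_\mu[\sqrt\omega\,].
\]
So (a) implies \eqref{Theta}.

Conversely, two particles started at the same point are independent and identically distributed given $W$. Hence $\bP_{(x,x)}[F_\delta(\xi^1)F_\delta(\xi^2)]\ge(\bP_x[F_\delta])^2$. In \eqref{Theta2}, keep only the region $t\le\delta$ and the second term of \eqref{alpha2}. Symmetry and the Schwarz inequality give
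\[
\mu(1)\,\tQ[\Theta_\theta]\ge\tfrac12e^{-2}\mu(1)\int_E(\bP_x[F_\delta])^2\kappa_1(dx)\ge\tfrac12e^{-2}(\bP_{\kappa_1}[F_\delta])^2 .
\]
By \eqref{shift},
\[
\bP_{\kappa_1}[F_\delta]\ge\bP_\mu\int_0^\infty e^{-s}(F_{s+\delta}-F_s)\,dF_s\ge\tfrac12e^{-T-1}\,\bP_\mu\sup_{r\le T}(F_{r+\delta}-F_r)^2 .
\]
So \eqref{Theta} implies (a).

Under $\Q_k$, the process $K(1)$ is the quadratic variation of the local martingale $X(1)$. The last assertion follows from Rebolledo's theorem and the bound $\tQ_k\le e^{\mu_k(1)}\Q_k$.
\end{proof}

\begin{theorem}\label{stable}
Let $A$ be a catalyst such that $(A,\mu)$ satisfies \eqref{crit}. Suppose that the law of $(\xi,F^{(k)})$ under $\bP_{\mu_k}$ converges weakly on $C([0,\infty),E\times[0,1])$ to the law of $(\xi,F)$ under $\bP_\mu$. Then $\Q_k$ converges weakly on $\Omega$ to a solution of the $(A,\mu)$-martingale problem.
\end{theorem}

\begin{proof}
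By Lemmas \ref{tight} and \ref{compact}, the sequence $\tQ_k$ is tight and each limit point $\tQ$ lies in $\tP(\mu)$. By Theorem \ref{unique} and Lemma \ref{tilt}, it suffices to prove \eqref{link} under $\tQ$.

Fix $\theta\ge1$ and $\phi,\psi\in C(E)$. With the notation \eqref{HI}, put $J=\int_0^\infty e^{-\theta t}dI_t$ and $\pi=\mu(1)\mu+\kappa_{2\theta}$. Define $J^{(k)}$ and $\pi_k$ in the same way from $(A^{(k)},\mu_k)$. Apply Lemma \ref{second} to $\Q_k$ with $\lambda=2\theta$. The corresponding measure $\alpha^2$ is symmetric with marginals $\pi_k$, so
\begin{equation}\label{prelimit}
\tQ_k\Big(\int_0^\infty e^{-\theta t}dH_t\Big)^2=\bP_{\alpha^2}[J^{(k)}(\xi^1)J^{(k)}(\xi^2)]\le\bP_{\pi_k}[(J^{(k)})^2].
\end{equation}
By \eqref{shift},
\[
\bP_\pi[J^2]=\mu(1)\bP_\mu[J_0^2]+\bP_\mu\int_0^\infty e^{-2\theta r}J_r^2\,dF_r,
\]
where, for $F_r<1$,
\[
J_r=\frac1{1-F_r}\int_r^\infty e^{-\theta(t-r)}\big[\phi(\xi_t)\,dF_t-\psi(\xi_t)(1-F_t)\,dt\big].
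\]
The same formula holds for each $k$. We have $|J_r|\le\|\phi\|+\|\psi\|$. Consider continuous paths $(\xi,F)$ with $F$ nondecreasing and $F_0=0$. If a sequence of them converges locally uniformly, then $J_r$ converges uniformly on compact subsets of the set where the limiting $F_r$ is less than one. On every path, $\{r:F_r>1-\varepsilon\}$ has $dF$-measure at most $\varepsilon$. It follows that $J_0^2$ and $\int e^{-2\theta r}J_r^2dF_r$ are bounded continuous functionals of $(\xi,F)$. So the right side of \eqref{prelimit} tends to $\bP_\pi[J^2]$.

On the left side, $\int_0^Te^{-\theta t}dH_t$ is continuous on $\Omega$, and the rest of the integral is at most $\const\cdot e^{-T}Z$ in absolute value. By \eqref{tail} we may pass to the limit along the subsequence:
\begin{equation}\label{limit}
\tQ\Big(\int_0^\infty e^{-\theta t}dH_t\Big)^2\le\bP_\pi[J^2].
\end{equation}
The set of $\psi$ satisfying \eqref{limit} is closed under bounded pointwise convergence, so it is all of $B(E)$.

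Take $\psi=\phi\sum_{n\le l}g_{n,j}$ and let $j\to\infty$. Lemma \ref{collision} holds for every member of $\tP(\mu)$, so it applies to both sides and gives
\[
\tQ\Big(\int e^{-\theta t}\phi(x)\Big(K-\sum_{n\le l}L^n\Big)(dt,dx)\Big)^2
\le\|\phi\|^2\,\bP_\pi\Big(\sum_{n>l}\int_0^\infty e^{-A_t}dA^n_t\Big)^2 .
\]
Since $\int e^{-A_t}dA_t\le1$, the right side tends to zero as $l\to\infty$. Let $\theta$ run through the positive integers and $\phi$ through a countable measure-determining subset of $C(E)^+$ containing $1$. We obtain \eqref{link}.
\end{proof}

We can now prove the main result. For a catalyst $A$, define the Borel set
\[
D=\{x\in E:\ \bP_x\{\zeta<\infty,\ A_\zeta<\infty\}=0\},
\]
and put $M(D)=\{\mu\in M(E):\mu(E\setminus D)=0\}$. Condition \eqref{crit} is equivalent to $\mu\in M(D)$.

\begin{theorem}\label{main}
Let $A$ be any catalyst, for instance $A_t=\int_0^t\sigma(\xi_s)ds$ with $\sigma:E\to[0,\infty]$ Borel.
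\begin{enumerate}
\item[(i)] The $(A,\mu)$-martingale problem has a solution if and only if $\mu\in M(D)$. The solution $\Q_\mu$ is unique, and it is a weak limit of solutions with densities in $C(E)^+$.
\item[(ii)] The family $\{\Q_\mu:\mu\in M(D)\}$ is a diffusion process with state space $M(D)$. That is, it is Borel in $\mu$ and strong Markov, and its paths are continuous and remain in $M(D)$.
\item[(iii)] The total mass is a true $\Q_\mu$-martingale if and only if $\zeta=\infty$ holds $\bP_\mu$-a.s.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Necessity and uniqueness are in Theorem \ref{unique}. Let $\mu\in M(D)$. For each $k$ there is $\sigma_k\in C(E)^+$ with
\[
\bP_\mu\sup_{t\le k}\Big|\int_0^t\sigma_k(\xi_s)\,ds-\sum_{n\le k}A^n_t\Big|\le2^{-k}.
\]
To find it, take $\sum_{n\le k}g_{n,j}$ with $j$ large, using Lemma \ref{collision}, and approximate this function in $L^1(\mu U)$. Then $\bP_\mu$-a.s.\ we have $A^{(k)}_t:=\int_0^t\sigma_k(\xi_s)ds\to A_t$ for every $t$. The functions $F^{(k)}$ are monotone and $F$ is continuous, so $F^{(k)}\to F$ locally uniformly. Now apply Theorems \ref{bounded} and \ref{stable} with $\mu_k=\mu$.

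(ii) By the proof of Theorem \ref{unique}, the $\tQ_\mu$-law of $X$ is Borel in $\mu$. By \eqref{link}, $K$ is a fixed Borel functional of $X$, so $\tQ_\mu$ and $\Q_\mu$ are Borel in $\mu$. At a finite stopping time $\tau$, the conditional law of the shifted path a.s.\ solves the $(A,X_\tau)$-martingale problem. By (i), $X_\tau\in M(D)$ a.s.\ and this law is $\Q_{X_\tau}$. The process $X_t(E\setminus D)$ is optional and vanishes at each finite stopping time. By the section theorem, it a.s.\ vanishes for all $t$.

(iii) A nonnegative local martingale is a martingale exactly when its mean is constant. Apply \eqref{mean}.
\end{proof}

\section{Measure-valued catalysts}

In this section we assume that $a$ is uniformly positive definite. This is a condition on one particle only. For $d=1$ it holds whenever $h\ne0$ in $L^2$, even if $c\equiv0$. Let $q_t$ be the Gauss kernel. Since $a$ is bounded and Lipschitz, $P^1_t$ has a continuous density $p_t(x,y)$, and for some $b>0$,
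\begin{equation}\label{gauss}
p_t(x,y)\le\const\cdot q_{bt}(x-y),\qquad0<t\le1;
\end{equation}
see Friedman (1964, Chapter 1).

A measure is {\it $s$-finite} if it is a countable sum of finite measures. This includes all $\sigma$-finite measures and all measures with a $[0,\infty]$-valued density. Polar sets are those of Brownian motion, so for $d=1$ only the empty set is polar. Let $j_r$ be a smooth probability density supported by $\{|x|\le r\}$. The decomposition in the next lemma is classical; compare Albeverio and Ma (1992).

\begin{lemma}\label{kato}
Let $\eta$ be an $s$-finite measure that charges no polar set. Then $\eta=\sum_n\eta_n$, where each $\eta_n$ is finite with compact support, and $U(\eta_n*j_r)$ converges uniformly as $r\to0$ to $\int_0^\infty e^{-t}dt\int p_t(\cdot,y)\eta_n(dy)$.
\end{lemma}

\begin{proof}
We may assume that $\eta$ is finite with compact support. We first find a decomposition with
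\begin{equation}\label{katocond}
\lim_{\delta\to0}\sup_x\int_0^\delta dt\int_Eq_t(x-y)\,\eta_n(dy)=0 .
\end{equation}
For $d=1$, every finite measure satisfies \eqref{katocond}. Otherwise let $\Psi(x)=\log(1/|x|)$ if $d=2$ and $\Psi(x)=|x|^{2-d}$ if $d\ge3$. For $\delta\le1/2$ put $w_\delta(x)=\int_{|x-y|\le\delta}\Psi(x-y)\eta(dy)$. This is finite off a polar set, so $w_\delta\to0$ $\eta$-a.e. By Egorov's theorem, $\eta$ is carried by disjoint compact sets $E_n$ on each of which the convergence is uniform. Let $\eta_n=1_{E_n}\eta$.

If $x'$ is a point of $E_n$ nearest to $x$, then $|x'-y|\le2|x-y|$ for $y\in E_n$. Hence, for $\delta\le1/4$,
\[
\sup_x\int_{|x-y|\le\delta}\Psi(x-y)\,\eta_n(dy)\le\const\cdot\sup_{E_n}w_{2\delta}.
\]
Now $\int_0^\delta q_t(z)dt$ is at most $\const\cdot\Psi(z)$ for $|z|\le1/2$, and tends to zero uniformly away from $z=0$. This gives \eqref{katocond}.

For $g=\eta_n*j_r$, write $Ug=\int_0^\delta e^{-t}P^1_tg\,dt+e^{-\delta}UP^1_\delta g$. By \eqref{gauss} and \eqref{katocond}, the first term tends to zero with $\delta$, uniformly in $x$ and $r$. For fixed $\delta$, the continuity of $p_\delta$ and \eqref{gauss} show that $P^1_\delta g\to\int p_\delta(\cdot,y)\eta_n(dy)$ uniformly as $r\to0$.
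\end{proof}

Choose $r_{n,k}\to0$ so quickly that $g_{n,k}=\eta_n*j_{r_{n,k}}$ satisfies \eqref{array}. Then $L^n$ is the collision local time of $X$ with $\eta_n$, defined by smoothing as in Barlow, Evans and Perkins (1991). A continuous additive functional with bounded potential is determined by that potential. Passing to a common refinement of two decompositions, we see that $A$ depends only on $\eta$, and that it is $\int_0^t\sigma(\xi_s)ds$ when $\eta=\sigma\,dx$. By Theorem \ref{unique} we may therefore speak of the {\it $(\eta,\mu)$-martingale problem}. Theorem \ref{main} applies to it in every dimension.

From now on $d=1$. Let $S$ be the closed set of points all of whose neighbourhoods have infinite $\eta$-measure. We realize the particle started at $x$ as $\xi_t=x+B(\tau_t)$. Here $B$ is a Brownian motion with local time $\ell(u,y)$, and $\tau$ is the inverse of $u\mapsto\int_0^ua(x+B(v))^{-1}dv$. The occupation formula gives
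\begin{equation}\label{local}
A_t=\int_\R\frac{\ell(\tau_t,y-x)}{a(y)}\,\eta(dy).
\end{equation}
The integrand is jointly continuous in $(x,t,y)$ and vanishes outside the range of $\xi$ on $[0,t]$.

\begin{theorem}\label{test}
Let $\eta$ be an $s$-finite measure on $\R$. The $(\eta,\mu)$-martingale problem has a solution if and only if $\mu(S)=0$ and, for every component $O$ of $\R\setminus S$ with $\mu(O)>0$ and every finite endpoint $z$ of $O$,
\begin{equation}\label{integral}
\int_{O\cap(z-\varepsilon,z+\varepsilon)}|y-z|\,\eta(dy)=\infty\qquad\text{for all }\varepsilon>0 .
\end{equation}
\end{theorem}

\begin{proof}
We identify $D$. Let $T$ be the first entrance time of $\xi$ into $S$. For $t<T$, the range of the path is a compact subset of $\R\setminus S$, so $A_t<\infty$. For $t>T$, the local time at $\xi_T$ is a.s.\ positive by the strong Markov property. The integrand in \eqref{local} is then bounded away from zero near $\xi_T$, so $A_t=\infty$. Thus $\zeta=T$ a.s. Since $A_0=0$, no point of $S$ lies in $D$.

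Let $x$ belong to a component $O$ with a finite left endpoint $z$; right endpoints are treated symmetrically. The particle leaves $O$ through $z$ with positive probability. Let $\Lambda(y)$ be the local time of $x+B$ at $y$, up to its hitting time of $z$. On the event of leaving through $z$, we have $A_T<\infty$ if and only if
\[
Y:=\int_{(z,x]}\Lambda(y)\,\eta(dy)<\infty .
\]
By the Ray--Knight theorem, $\Lambda(y)$ is exponential with mean $2(y-z)$ for $z<y\le x$; see Revuz and Yor (1999, Chapter XI). If \eqref{integral} fails, then $\bE Y<\infty$, so $x\notin D$.

For the converse we use the argument of Jeulin (1982). Suppose that $\{Y\le n\}$ has probability $p>0$ for some $n$. The integral of a standard exponential variable over an event of probability $p$ is at least $p^2/2$. Hence
\[
n\ge\bE[Y;\,Y\le n]\ge p^2\int_{(z,x]}(y-z)\,\eta(dy).
\]
So \eqref{integral} forces $Y=\infty$ a.s. Thus $D$ is the union of the components that satisfy \eqref{integral} at each finite endpoint. Apply Theorem \ref{main}.
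\end{proof}

For example, let $\sigma(x)=|x|^{-p}$ with $p>0$. If $p<1$, there is a solution for every $\mu$. If $1\le p<2$, there is one only for $\mu=0$. If $p\ge2$, there is one exactly when $\mu(\{0\})=0$, and for $\mu\ne0$ its total mass is a strict local martingale.

We finally identify all limits of SDSMs. Write $\eta_k\to\eta$ if the following two conditions hold, where $S$ is the singular set of $\eta$:
\begin{itemize}
\item $\eta_k(f)\to\eta(f)$ for every continuous $f\ge0$ with compact support in $\R\setminus S$;
\item $\eta_k(O)\to\infty$ for every open set $O$ that meets $S$.
\end{itemize}
For Radon measures this is vague convergence. In general it is a one-dimensional form of the convergence studied by Baxter, Dal Maso and Mosco (1987).

\begin{theorem}\label{closure}
Let $\Q_k$ solve the $(\eta_k,\mu_k)$-martingale problem, where $\eta_k\to\eta$ and $\mu_k\to\mu$. The laws of $X$ under $\Q_k$ converge weakly on $C([0,\infty),M(\R))$ if and only if $(\eta,\mu)$ satisfies the condition of Theorem \ref{test}. In that case $\Q_k$ converges to the solution of the $(\eta,\mu)$-martingale problem.

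Moreover, for fixed $c$ and $h$, the laws of $X$ given by Theorem \ref{test} form the weak closure of the set of laws of SDSMs with bounded branching densities.
\end{theorem}

\begin{proof}
If $\mu=0$, the hypothesis of Theorem \ref{stable} holds trivially. Otherwise choose random points $x_k\to x$ a.s., independent of $B$, whose laws are the normalizations of $\mu_k$ and $\mu$. Build all the particles from the same $B$. Their paths converge locally uniformly, and for each $t$ the integrands in \eqref{local} converge uniformly in $y$.

Let $T$ be the entrance time of the limiting path into $S$. For $t<T$ and large $k$, the integrands vanish outside a fixed compact subset of $\R\setminus S$. For $t>T$ and large $k$, they are bounded away from zero on a fixed neighbourhood of $\xi_T$. Hence, almost surely,
\begin{equation}\label{pointwise}
F^{(k)}_t\to F_t\qquad\text{for $t=0$ and for all $t\ne T$.}
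\end{equation}
If \eqref{crit} holds, the convergence is locally uniform by monotonicity, and Theorem \ref{stable} applies. If \eqref{crit} fails, there are $n$ and $\varepsilon,p>0$ such that $F$ jumps by more than $\varepsilon$ before time $n$ with probability $p$. By \eqref{pointwise} and Fatou's lemma, for every $\delta>0$,
\[
\liminf_{k\to\infty}\bP\Big\{\sup_{r\le n}(F^{(k)}_{r+\delta}-F^{(k)}_r)>\varepsilon\Big\}\ge p .
\]
So the $F^{(k)}$ are not tight. By Lemma \ref{tight}, neither are the laws of $X$.

By Theorem \ref{main}(i), each solution is a limit of solutions with bounded densities. For the reverse inclusion, note that convergence of the laws implies convergence of the initial states. By the first part, it remains to show that every sequence $\eta_k$ has a convergent subsequence.

Pass to a subsequence along which the masses of all bounded open rational intervals converge in $[0,\infty]$. Let $O$ be the union of those intervals for which the limit is finite. A further subsequence converges vaguely on $O$ to a Radon measure $\eta_0$ on $O$. Obtain $\eta$ from $\eta_0$ by adding an infinite atom at each point of a countable dense subset of $\R\setminus O$. Then $\eta$ is $s$-finite, its singular set is $\R\setminus O$, and $\eta_k\to\eta$ along the subsequence.
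\end{proof}

\begin{corollary}
For every Radon measure $\eta$ on $\R$, the SDSM with catalyst $\eta$ is a diffusion process in $M(\R)$, and its total mass is a martingale. Its law is jointly continuous in $\mu$ and $\eta$, with the vague topology for $\eta$. In particular, the semigroup of Dawson, Li and Wang (2001, Theorem 7.1) has a diffusion realization.
\end{corollary}

\begin{proof}
Here $S$ is empty and $\zeta=\infty$, so Theorems \ref{main} and \ref{closure} apply for all $\mu$. The semigroup in question is the limit of the transition probabilities for bounded step densities $\sigma_k$ with $\sigma_k(x)dx\to\eta$ vaguely. By Theorem \ref{closure}, it is the semigroup of the diffusion with catalyst $\eta$.
\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Albeverio, S. and Ma, Z.M. (1992). Additive functionals, nowhere Radon and Kato class smooth measures associated with Dirichlet forms. {\it Osaka J. Math.} {\bf 29}, 247--265.

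Barlow, M.T., Evans, S.N. and Perkins, E.A. (1991). Collision local times and measure-valued processes. {\it Canad. J. Math.} {\bf 43}, 897--938.

Baxter, J., Dal Maso, G. and Mosco, U. (1987). Stopping times and $\Gamma$-convergence. {\it Trans. Amer. Math. Soc.} {\bf 303}, 1--38.

Dawson, D.A. (1978). Geostochastic calculus. {\it Canad. J. Statist.} {\bf 6}, 143--168.

Dawson, D.A. and Fleischmann, K. (1991). Critical branching in a highly fluctuating random medium. {\it Probab. Theory Related Fields} {\bf 90}, 241--274.

Dawson, D.A., Fleischmann, K. and Leduc, G. (1998). Continuous dependence of a class of superprocesses on branching parameters and applications. {\it Ann. Probab.} {\bf 26}, 562--601.

Dawson, D.A., Li, Z. and Wang, H. (2001). Superprocesses with dependent spatial motion and general branching densities. {\it Electron. J. Probab.} {\bf 6}, no.~25, 1--33.

Dawson, D.A., Vaillancourt, J. and Wang, H. (2019). Tanaka formula and local time for a class of interacting branching measure-valued diffusions. arXiv:1905.02132.

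Dynkin, E.B. (1965). {\it Markov Processes}, Vol.~I. Springer.

Dynkin, E.B. (1991). Branching particle systems and superprocesses. {\it Ann. Probab.} {\bf 19}, 1157--1194.

Engl\"ander, J. and Pinsky, R.G. (1999). On the construction and support properties of measure-valued diffusions on $D\subseteq\R^d$ with spatially dependent branching. {\it Ann. Probab.} {\bf 27}, 684--730.

Figalli, A. (2008). Existence and uniqueness of martingale solutions for SDEs with rough or degenerate coefficients. {\it J. Funct. Anal.} {\bf 254}, 109--153.

Fleischmann, K. and Mueller, C. (1997). A super-Brownian motion with a locally infinite catalytic mass. {\it Probab. Theory Related Fields} {\bf 107}, 325--357.

Friedman, A. (1964). {\it Partial Differential Equations of Parabolic Type}. Prentice-Hall.

He, H. (2009). Discontinuous superprocesses with dependent spatial motion. {\it Stochastic Process. Appl.} {\bf 119}, 130--166.

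Jakubowski, A. (1986). On the Skorokhod topology. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 22}, 263--285.

Jeulin, T. (1982). Sur la convergence absolue de certaines int\'egrales. {\it S\'eminaire de Probabilit\'es XVI}, Lecture Notes in Math. {\bf 920}, 248--256.

Klenke, A. (2003). Catalytic branching and the Brownian snake. {\it Stochastic Process. Appl.} {\bf 103}, 211--235.

Rebolledo, R. (1979). La m\'ethode des martingales appliqu\'ee \`a l'\'etude de la convergence en loi de processus. {\it M\'em. Soc. Math. France} {\bf 62}.

Revuz, D. and Yor, M. (1999). {\it Continuous Martingales and Brownian Motion}, 3rd ed. Springer.

Stroock, D.W. and Varadhan, S.R.S. (1979). {\it Multidimensional Diffusion Processes}. Springer.

Trevisan, D. (2016). Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients. {\it Electron. J. Probab.} {\bf 21}, no.~22.

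Wang, H. (1997). State classification for a class of measure-valued branching diffusions in a Brownian medium. {\it Probab. Theory Related Fields} {\bf 109}, 39--55.

Wang, H. (1998). A class of measure-valued branching diffusions in a random medium. {\it Stochastic Anal. Appl.} {\bf 16}, 753--786.

Wang, Y. (2002). An alternative approach to super-Brownian motion with a locally infinite branching mass. {\it Stochastic Process. Appl.} {\bf 102}, 221--233.

\endgroup
\end{document}
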